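\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Synchronization of Nonidentical Short-Range Pulse-Coupled Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study directed rings of pulse-coupled oscillators beyond the case of identical units [J.M.G. Vilar and \'A. Corral, cond-mat/9807403], giving each unit its own period and its own increasing phase response curve. Under an explicit bound on the spread of the periods, independent of the size of the ring, we prove that every trajectory ends after finitely many firings either in unison or on one of finitely many unstable waves. For almost all parameters and initial conditions it ends in unison, which proves Peskin's second conjecture, in generic form, for this geometry. The bound is the best possible in terms of the response at zero phase, and an exactly solved example shows that exceptional parameters do exist.
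\end{abstract}

\maketitle

A large population can keep a common rhythm even though each member hears only a few others. This is among the clearest cases of order arising far from equilibrium \cite{Winfree}. Pacemaker cells, neurons and fireflies achieve it by exchanging brief pulses, and they do so although no two of them are alike. A theory of their synchronization must therefore allow at once for discontinuous coupling, short-range connections and diversity.

Peskin conjectured that identical leaky integrate-and-fire units end up firing together, and that this remains true when they are not quite identical \cite{Peskin}. For all-to-all coupling, Mirollo and Strogatz proved the first conjecture for almost all initial conditions \cite{Mirollo}. The second has been treated, again with all-to-all coupling, for nonleaky units \cite{Senn} and for sufficiently small mismatches \cite{Akhmet}; see also \cite{Bottani}.

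For local coupling, Vilar and Corral showed that identical units with a positive, increasing phase response curve synchronize on a directed ring \cite{Vilar}. Their key idea is that a unit once triggered by its neighbor, or \emph{captured}, stays captured forever. The waves of this ring were analyzed for linear curves in \cite{Diaz}, where overtakings between units were found to be transient. Later work gave local stability criteria for rings \cite{Dror} and a transition to frequency entrainment in disordered chains \cite{Ostborn}. Global theorems are known on cycles, chains and trees for curves that also delay the phase \cite{Nunez,Lyu,Gao}. They yield exact synchrony for a common natural frequency; Ref.~\cite{Gao} allows different curves and treats frequency mismatch as a perturbation. To our knowledge, no global theorem gives exact unison for short-range excitatory coupling with unequal periods. The method of \cite{Vilar} does not reach this case, since with disorder a captured unit can be released.

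In this Letter we prove such a theorem for directed rings of any size. It has an explicit tolerance to disorder, contains the result of \cite{Vilar} as a special case, and describes the fate of every initial condition. Permanent capture is replaced by two monotone quantities: the number of pending pulses cannot grow, and once it has settled the longest interval between firings cannot shrink.

Take $N\ge2$ units on a ring, with $N+1\equiv1$. Unit $i$ has natural period $T_i$ and a phase $\phi_i$ with initial value $\phi_i^0\in[0,1)$. Between firings $d\phi_i/dt=1/T_i$, and
\begin{equation}
\phi_i\ge1\ \Rightarrow\
\begin{cases}
\phi_i\to0,\\
\phi_{i+1}\to\phi_{i+1}+\Delta_{i+1}(\phi_{i+1}).
\end{cases}
\tag{1}
\end{equation}
A unit pushed to the threshold fires at the same instant, so firings come in avalanches. As in \cite{Vilar}, a unit that fires in an avalanche is refractory and ends it at phase zero. Each $\Delta_i$ is continuous and strictly increasing on $[0,1]$, with $0\le\Delta_i(0)<1$.

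A \emph{cycle} of a unit is an interval $(t,t']$ between two of its consecutive firings. The cycle is \emph{captured} if the left neighbor also fires at $t'$, and \emph{free} otherwise. A pulse that does not coincide with a firing of its receiver is a \emph{kick}. If a cycle of unit $i$ contains a single pulse, arriving a time $s$ after its start, its length is
\begin{equation}
p=\max\{s,g_i(s)\},\qquad g_i(s)\equiv T_i[1-\Delta_i(s/T_i)].
\tag{2}
\end{equation}
The function $g_i$ is strictly decreasing and has one fixed point $\tau_i\in(0,T_i)$. Such a cycle is free exactly when $s<\tau_i$, and always $p\ge\tau_i$.

Our condition on the disorder is
\begin{equation}
T_i[1-\Delta_i(0)]\le T_*\equiv\min_jT_j\quad\text{for all } i.
\tag{3}
\end{equation}
It says that the weakest pulse lets any unit keep pace with the fastest one, and it does not involve $N$. It gives $\tau_i<g_i(0)\le T_*$. Hence, if all units fire together once, they do so again after every interval $T_*$. We call this state \emph{unison}. A \emph{wave} is any other state in which all units fire periodically with a common period and receive one pulse per cycle.

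In Peskin's model $dx_i/dt=S_i-\gamma x_i$ with $0<\gamma<S_i$. The threshold is $1$, the reset is $0$, and a pulse adds $\varepsilon\in(0,1)$ to $x_i$. Then $e^{\gamma T_i}=S_i/(S_i-\gamma)$ and
\[
\Delta_i(\phi)=-\frac{1}{\gamma T_i}\ln\Big(1-\frac{\varepsilon\gamma}{S_i}e^{\gamma T_i\phi}\Big)
\]
as long as $x_i+\varepsilon\le1$. This curve is increasing, and every increasing continuation gives the same dynamics. Condition (3) becomes
\begin{equation}
S_{\max}-S_{\min}\le\varepsilon\,(S_{\max}-\gamma).
\tag{4}
\end{equation}

Assuming (3), we will establish two claims.

(I) \emph{Every trajectory reaches either unison or a wave after finitely many firings. The waves are finite in number and all unstable.}

(II) \emph{Almost every initial condition leads to unison in each of the following cases.}

(a) \emph{All the $\tau_i$ are equal. In particular, the units may be identical.}

(b) \emph{The periods are pairwise distinct, and either the model is Peskin's or $\Delta_i=\varepsilon Z_i$ with $Z_i$ real analytic on the whole line, for instance a polynomial. The coupling $\varepsilon$ takes any admissible value outside a countable set. Moreover, each single initial condition leads to unison for all but countably many admissible $\varepsilon$.}

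(c) \emph{The periods are arbitrary and the curves are typical, in the following sense. Start from any $C^1$ curves satisfying our hypotheses, and add to each a series $\sum_{n\ge0}a_{in}\phi^n$. The $a_{in}$ are independent and uniform in $[0,r2^{-n}]$, with $r>0$ as small as desired. Then the claim holds with probability one.}

The perturbation in (c) preserves the hypotheses for small $r$, and the notion of typicality follows that of prevalence \cite{Hunt}. The proof has three parts. The first shows that eventually each cycle contains exactly one pulse. The second shows that this forces exact periodicity, and gives (I). The third shows that landing on a wave requires a coincidence, and gives (II).

For the first part, note that firings cannot accumulate in time. Among finitely many completed cycles up to a given time, the shortest contains at most one pulse, since two pulses enclose a shorter cycle of the left neighbor. Its length is then $T_i$ or is given by (2). Therefore
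\begin{equation}
\text{every cycle lasts at least }\min_i\tau_i.
\tag{5}
\end{equation}

Next, every unit fires in every window $(t,t+T_*]$ with $t\ge0$. This is clear for a fastest unit, and we proceed along the ring. Suppose that $i-1$ fires at some $t'\in(t,t+T_*]$ and that $i$ has not fired in $(t,t']$. Just after $t'$ the phase of $i$ is at least $(t'-t)/T_i+\Delta_i(0)$. It reaches $1$ no later than $t+g_i(0)\le t+T_*$, as required.

It follows that \emph{every cycle contains at least one pulse}. Indeed, a cycle without pulses would last $T_i\ge T_*$, and the left neighbor fires within that time.

For $t\ge T_*$, let $M(t)$ be the total number of pulses contained in the cycles still in progress. Each firing emits one pulse and closes one cycle, which removes at least one pulse from the count. So $M$ is a nonincreasing, nonnegative integer, and it drops whenever a cycle with two or more pulses closes. Hence there is a time $t_0$ such that every cycle ending after $t_0$ contains exactly one pulse.

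For the second part, consider a trajectory that never reaches unison, and only its cycles ending after $t_0$. Let $i$ run over all integers, with $i$ and $i+N$ denoting the same unit. Number the firing times so that the pulse in the cycle $(t_i^k,t_i^{k+1}]$ is $t_{i-1}^{k+1}$. Then, for some integer $m$,
\begin{equation}
t_{i-1}^k\le t_i^k<t_{i-1}^{k+1},\qquad t_{i+N}^k=t_i^{k+m}.
\tag{6}
\end{equation}
The inequalities give $m\ge0$, and $m=0$ would mean unison, so $m\ge1$. Write $s_i^k=t_{i-1}^{k+1}-t_i^k$ and $p_i^k=t_i^{k+1}-t_i^k$. These obey (2), and by their definition
\begin{equation}
s_i^{k+1}-s_i^k=p_{i-1}^{k+1}-p_i^k.
\tag{7}
\end{equation}
Two facts follow.

(i) If the cycle $(i,k)$ is free and $p_{i-1}^{k+1}\le p_i^k$, then $s_i^{k+1}\le s_i^k<\tau_i$. The next cycle of $i$ is thus free, and $p_i^{k+1}\ge p_i^k$. Equality holds only if $p_{i-1}^{k+1}=p_i^k$.

(ii) If the cycle $(i,k)$ is captured, it ends together with the cycle $(i-1,k)$, and $p_i^k\le p_{i-1}^k$ by (6). Since $m\ge1$, fewer than $N$ steps to the left lead to a free cycle that ends at the same time and is at least as long.

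Let $P\le T_*$ be the supremum of the cycle lengths, and suppose first that it is attained. By (ii), some free cycle $(i,k)$ has length $P$. By (i), the next cycle of $i$ is free, and $p_i^{k+1}=p_{i-1}^{k+1}=P$. Iterating, both $i$ and $i-1$ have only cycles of length $P$ from then on.

This property spreads to the left. Suppose that all late cycles of unit $j$ have length $P$. If one of them is free, the same argument applies to $j-1$. If all are captured, $j-1$ fires at the same times as $j$. So eventually all cycles have length $P$, and by (7) each $s_i^k$ is a constant $\bar s_i$. The trajectory is on a wave.

Let $F$ be the set of units with free cycles in this wave, and let $f\ge1$ be their number. We have $t_i^k=t_{i-1}^{k+1}-\bar s_i$ for $i\in F$, and $t_i^k=t_{i-1}^k$ otherwise. Going once around the ring gives
\begin{equation}
\sum_{i\in F}\bar s_i=(f-m)P,\qquad g_i(\bar s_i)=P\quad(i\in F).
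\tag{8}
\end{equation}
Since $\bar s_i>0$, we get $f>m\ge1$: \emph{a wave has at least two free units}. The sum in (8) is strictly decreasing in $P$, while $(f-m)P$ is increasing. Hence $F$ and $m$ determine at most one wave up to a time shift, and the waves are finite in number.

Suppose now that $P$ is not attained. Then $P>\tau_i$ for all $i$, and some unit has arbitrarily late cycles whose lengths tend to $P$. Shift time and the index $k$ so that these cycles start at time zero with $k=0$. All differences between adjacent firing times in (6) are bounded by $T_*$, so along a subsequence every $t_i^k$ converges. The limit obeys (2), (6) and (7), except that $s=0$ is now allowed. Its cycles last at most $P$, and one lasts exactly $P$.

Facts (i) and (ii) still hold in the limit, with ``free'' meaning $s<\tau_i$. So the limit becomes periodic and satisfies (8) with $\bar s_i\ge0$, which gives $f\ge m$. In it, $\bar s_i<\tau_i$ for $i\in F$ and $\bar s_i=P>\tau_i$ otherwise. These inequalities are strict. The actual trajectory therefore has the same pattern of free and captured cycles over arbitrarily long ranges of $k$. In such a range, for $i\in F$,
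\[
g_i(s_i^k)=p_i^k<P=g_i(\bar s_i),
\]
so $s_i^k>\bar s_i$. Going around the ring again,
\begin{equation}
t_N^k<t_0^{k+f}-\sum_{i\in F}\bar s_i=t_N^{k+f-m}-(f-m)P.
\tag{9}
\end{equation}
This says that $f-m\ge0$ consecutive cycles last longer than $(f-m)P$, which is impossible. The supremum is thus always attained.

It remains to show that a wave is unstable. Before a unit $i\in F$ receives its pulse, set its phase back slightly, as if it had last fired a time $\eta$ later. Counted from that shifted start, its cycle is free and lasts $P'=g_i(\bar s_i-\eta)>P$. Since $P<g_i(0)\le T_*$, for small $\eta$ every cycle in progress still contains a pulse, so $M$ remains nonincreasing. If $M$ ever drops, the trajectory cannot return to the wave. If it does not, (i) and (ii) show that every cycle of length at least $P'$ is followed by another, ending later, of length at least $P'$. The final period then exceeds $P$. Either way, an arbitrarily small perturbation leads to a different one of the finitely many periodic states. This proves (I).

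For the third part, consider a trajectory that ends on a wave. None of its avalanches covers the ring, so each consists of arcs of consecutive units. The leftmost unit of an arc, its \emph{head}, reaches the threshold unaided at that instant. A \emph{history} is a finite list of the arcs in the order in which they fire, with simultaneous arcs in any order. There are countably many histories, so we may treat each separately.

Let $z_i$ be the time at which unit $i$ would fire if it received no further pulse. Initially $z_i=T_i(1-\phi_i^0)$. An arc with head $u$ fires at time $z_u$ and kicks the unit $j$ that follows it. The effect is
\begin{equation}
\begin{aligned}
z_l&\to z_u+T_l\quad\text{for } l \text{ in the arc},\\
z_j&\to z_j-T_j\Delta_j(\phi),\qquad \phi=1-\frac{z_j-z_u}{T_j},
\end{aligned}
\tag{10}
\end{equation}
with the old values on the right. Once the curves are extended to the real line, these formulas define the firing times of a given history for all parameters and initial data. They give the true times whenever that history is the one realized.

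In case (a), every cycle has length in $[\tau,T_*]$ by (5), where $\tau$ is the common value. A unit that fires with its left neighbor receives its next pulse at some $s\in[\tau,T_*]$, and is captured again. Capture is thus permanent, and we can use the expansion argument of \cite{Vilar}, carried out here in the full phase space so as to include the feedback around the ring.

After its first capture a unit is never a head and is never kicked, so its variable can be deleted. On the remaining variables, each step (10) consists of deletions, a translation, and the map $\phi\to\phi+\Delta_j(\phi)$ at fixed $z_u$. Extend $\Delta_j$ by constants outside $[0,1]$. The last map then has a Lipschitz inverse. By Fubini's theorem, the preimage of a null set under each step is null. On a wave, the surviving variables $(z_i)_{i\in F}$ lie on finitely many lines parallel to $(1,\dots,1)$. These are null in $\mathbb{R}^f$ because $f\ge2$, which proves (a).

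In case (b), take a history long enough to contain two free cycles of the final wave, $(t_j,t_j']$ and $(t_l,t_l']$, belonging to different units $j$ and $l$. The trajectory satisfies $G=0$, where
\[
G(\varepsilon,\phi^0)=(t_j'-t_j)-(t_l'-t_l)
\]
is computed from (10). If $\Delta_i=\varepsilon Z_i$, then $G$ is real analytic on $\mathbb{R}^{N+1}$. At $\varepsilon=0$ kicks have no effect, so
\begin{equation}
G(0,\phi^0)=T_j-T_l\ne0\quad\text{for every }\phi^0.
\tag{11}
\end{equation}
For each $\phi^0$, the zeros in $\varepsilon$ are therefore countable. Furthermore, unless $\varepsilon$ is one of the countably many zeros of $G(\varepsilon,0)$, the analytic function $G(\varepsilon,\cdot)$ is not identically zero, and so vanishes only on a null set.

For Peskin's model put $y_i=e^{\gamma z_i}$, so that $x_i(t)=S_i/\gamma-(S_i/\gamma-1)y_ie^{-\gamma t}$. The rules (10) become linear:
\[
y_l\to e^{\gamma T_l}y_u,\qquad y_j\to y_j-\frac{\varepsilon\gamma}{S_j-\gamma}\,y_u .
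\]
Now take $G=e^{\gamma t_j'}e^{\gamma t_l}-e^{\gamma t_l'}e^{\gamma t_j}$, which is polynomial in $\varepsilon$ and analytic in $\phi^0$. At $\varepsilon=0$ it equals $e^{\gamma T_j}-e^{\gamma T_l}$ times a positive factor. The same argument applies and proves (b).

In case (c), we use that on a wave a free unit is kicked repeatedly at the same phase. Cut the history at the first time any unit is kicked at a phase at which it has been kicked before. Let $j$ be that unit, $u$ the head of the arc that kicks it, and $K$ the number of arcs in the history. Let $G$ be the later of the two phases minus the earlier one, computed from (10). Freeze the coefficients $a_{in}$ with $n>K$, and extend the frozen part of each curve to a $C^1$ function on the line. Then $G$ is a $C^1$ function of $\phi^0$ and the remaining coefficients. We show that its gradient is nonzero wherever this first repetition actually occurs.

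Suppose that $u$ has been kicked since it last fired, or since $t=0$ if it has not fired yet. All kicks received by $u$ precede the first repetition, so they occurred at distinct phases. There is thus a polynomial $q$ of degree at most $K$ that equals $1$ at the phase of the last kick and vanishes at all the earlier ones. Adding $\eta q$ to $\Delta_u$ changes nothing before that last kick, and then lowers $z_u$ by $\eta T_u$. This variable is not used again until $u$ fires. The earlier phase of $j$ is therefore unchanged, the later one changes by $-\eta T_u/T_j$, and $dG/d\eta\ne0$.

If $u$ has not been kicked, this must be its first firing, because every cycle contains a pulse and a head receives none as it fires. Increasing $\phi_u^0$ by $\eta$ then has the same effect.

The data realizing the repetition thus lie in the set where $G=0$ and $\nabla G\ne0$, a $C^1$ hypersurface of measure zero. Integrating over the frozen coefficients and applying Fubini's theorem proves (c), and completes the proof of (II).

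Two exactly solvable rings show what the hypotheses are for. The first shows that the exceptional parameters in (II) cannot be dropped. Take $N=3$, periods $(16,22,20)$, and the common curve $\Delta(\phi)=\frac12+\phi$. Then $g_i(s)=8-s,\ 11-s,\ 10-s$ and $\tau_i=4,\ \frac{11}{2},\ 5$, so (3) holds.

For an open set of initial conditions, unit 1 fires first, captures unit 2, and kicks unit 3, which then fires a time $\xi\in(\frac52,4)$ later. Count time from that first avalanche. By (2), unit 1 next fires at $8-\xi$. This is too early to capture unit 2, which is released and fires at $3+\xi$. Unit 3 is thereby kicked at $s=3$, \emph{whatever the value of} $\xi$, and fires at $7+\xi$. It captures unit 1, for which $s=2\xi-1>4$, and kicks unit 2 at $s=4$. This is the wave with $F=\{2,3\}$, $\bar s_2=4$, $\bar s_3=3$ and $P=7$. An unstable wave thus absorbs an open set, and $\varepsilon=1$ is exceptional for $Z=\frac12+\phi$. Such unstable attractors are known for delayed pulses \cite{Timme}; here one occurs without delay.

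The second ring concerns condition (3). Unison can exist only if $\tau_i\le T_*$ for all $i$. If (3) fails for some unit, a sufficiently flat increasing curve with the same $\Delta_i(0)$ has $\tau_i>T_*$. So (3) is the weakest possible condition in terms of the $T_i$ and $\Delta_i(0)$. For given curves one might hope that the existence of unison suffices, but it does not.

Take $N=6$, periods $(1,3,1,3,1,3)$, and $\Delta(\phi)=\frac1{10}+2\phi$. Then $\tau_i=0.3$ for odd units and $\tau_i=0.9$ for even ones, so unison exists. For $|\theta-\frac32|<\frac1{20}$, let the arc of units $2n+1$, $2n+2$, $2n+3$ fire at the times $n+3k$ and $n+\theta+3k$, for all integers $n$ and $k$.

This is a solution. An odd unit, after firing as a head, receives a pulse at $s=\theta-1$ or $s=2-\theta$. Both values lie in $(0.45,0.55)$, so it is captured. It then receives nothing for a full period and fires as a head again. An even unit is kicked at one of the same values of $s$. It would fire at $2.7-2s$, but a second pulse captures it earlier, at $1+s$. All the inequalities involved are strict, and every unit is captured in every round. Nearby initial conditions therefore follow the same history and join this family, with a slightly different $\theta$. They form an open set that never reaches unison.

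To sum up, an increasing phase response synchronizes a directed ring even when its units differ in period and in response, for typical parameters and with a tolerance that does not shrink as the ring grows. For Peskin's model, unison cannot exist unless $S_{\max}-S_{\min}\le\varepsilon S_{\max}$. Equation (4) covers a fraction $1-\gamma/S_{\max}$ of this range, for every $N$ and however weak the coupling. The exact threshold between these two bounds, and the corresponding problem with bidirectional coupling, are not settled here. The mechanism is also different from that for identical units: captures may be undone, but the pending pulses and the longest cycles evolve in one direction only.

\end{document}
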